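\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Roman{ass}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\cf}{\emph{cf.}}

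\title[Truncated Schr\"odinger operators with complex potentials]{A short proof of norm resolvent convergence for truncated Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ogli, Siegl and Tretter proved that domain truncations of Schr\"odinger operators with complex potentials, unbounded at infinity, converge in generalized norm resolvent sense and are therefore spectrally exact. We give a short proof of their theorem in its full generality, including singular potentials, real parts unbounded from below, mixed Dirichlet/Robin conditions and exterior domains. It consists of one coercivity estimate, the Lax-Milgram lemma and one cut-off identity. Graph norm estimates, adjoints and compactness arguments are not needed for the convergence. The proof also yields a rate and removes a smallness condition on the negative part of the potential.
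\end{abstract}

\maketitle

\section{Introduction}

The computation of eigenvalues of a differential operator on an unbounded domain usually begins by passing to a large bounded one. For non-selfadjoint operators this step requires justification, since eigenvalues could be lost and false ones could appear in the limit. If neither happens, the approximation is called \emph{spectrally exact}.

For $T=-\Delta+Q$ in $L^2(\Rd)$ with complex $Q$, unbounded at infinity, the justification was given by B\"ogli, Siegl and Tretter. Their main theorem \cite[Thm.~4.1]{BST} states that the truncations $T_n$ to domains $\Omega_n$ exhausting $\Rd$ satisfy
\[
\big\|(T_n-\lm)^{-1}\chi_{\Omega_n}-(T-\lm)^{-1}\big\|\to0,\quad n\to\infty,\qquad \lm\in\rho(T).
\]
Mixed Dirichlet/Robin conditions are allowed on $\partial\Omega_n$, and the potential may be of either of two types:
\begin{enumerate}[\upshape I.]
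\item a sectorial function $Q_0\in L^1_\loc(\Rd)$ plus a singular, possibly non-local, form;
\item $Q=Q_0-U+W$, where $Q_0$ is locally Lipschitz with $\re Q_0\ge0$, the negative part $-U$ is controlled by $\im Q_0$, and $W$ is singular.
\end{enumerate}
The purpose of this note is to prove this theorem by an elementary argument which serves for both cases at once.

In \cite{BST} the two cases are treated separately. Case~II rests on Kato's theorem on $m$-accretive Schr\"odinger operators and on graph norm estimates of the type
\begin{equation}\label{graph}
\|\Delta u\|+\|Q_0u\|\le C\big(\|Tu\|+\|u\|\big),
\end{equation}
proved for $T$ and again, uniformly, for $T_n$. Strong resolvent convergence and discrete compactness are then established for the operators and their adjoints, and the theory of collectively compact sequences \cite{AP} gives convergence in norm; see \cite{B} for an abstract development of this scheme. The most direct proof known to us is due to Semor\'adov\'a and Siegl \cite[Secs.~3, 4]{SS}, who estimate the resolvent difference by means of a cut-off, extending work of Davies \cite{D83}. They treat Dirichlet conditions and locally Lipschitz potentials with $\re Q\ge0$, under a weaker condition on $\nabla Q$ than in \cite{BST}, and they indicate extensions to relatively bounded perturbations and to sectorial potentials. Their proof still relies on \eqref{graph}, for the operators and their adjoints, and on the generalized representation theorem of Almog and Helffer \cite{AH}.

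Here we use nothing beyond the first order estimate that makes the operators invertible. The forms $t_n$ of $T_n$, and that of $T$, become uniformly coercive after a shift if $u$ is tested against $mu$. The function $m$ equals $1$ in Case~I; in Case~II it equals $1$ near the singularities and $1+\mathrm{const}\cdot Q_0/|Q_0|$ far out. As $m$ is invertible, the ordinary Lax-Milgram lemma applies. We then cut off the solution on $\Rd$ and insert it into the truncated equation. The residual is small because $|Q_0|$ is large where the cut-off acts, and coercivity turns this into a bound for the error. Thus the proof consists of Lemma~\ref{lem.coer} and the identity~\eqref{identity}. Most of the remaining space is used to recall the assumptions and to check that our operators are those of \cite{BST}. No result of \cite{BST} or \cite{SS} is used.

Both ingredients have precedents. Our $m$ is a variant of the weight $\Phi=\im Q/\sqrt{1+|Q|^2}$ of \cite{AH}; the estimate of Krej\v ci\v r\'ik, Raymond, Royer and Siegl \cite[Thm.~3.3]{KRRS} amounts to testing against $(1+\I\Phi)u$. Testing against an isomorphic image of $u$ is known as $\mathbb T$-coercivity \cite{BCZ}. The cut-off commutator is that of \cite{SS}, used here as in Strang's lemma for non-conforming Galerkin methods. Our contribution is to combine them so that \eqref{graph} and the adjoints drop out. Singular and Robin terms then cost a few lines, and the hypothesis $b_U<1$ of \cite{BST} on the size of $U$ becomes unnecessary. We do not recover the description of $\dom T$ that comes with \eqref{graph}, and in the setting of \cite{SS} our rate is the square root of the one obtained there.

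Section~\ref{sec.Rd} contains the assumptions on the potential and the facts needed about its singular part. In Section~\ref{sec.Tn} we introduce the truncations and prove the coercivity estimate. The main result, Theorem~\ref{thm.main}, is proved in Section~\ref{sec.conv}, and spectral exactness is deduced in Section~\ref{sec.spec}. Exterior domains are treated in Section~\ref{sec.ext}. The results of \cite{BST} on eigenvalue rates and pseudospectra are not revisited.

We use the following notation. The open ball of radius $\rho$ about $0$ is $B_\rho$, and $\chi_\Sigma$ is the characteristic function of $\Sigma$. A function on a subset of $\Rd$, or its gradient taken in that subset, is extended by zero. The norm and scalar product of $L^2(\Rd)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Forms are linear in the first argument, and $t[u]:=t(u,u)$. The operator $A$ \emph{associated} with a densely defined form $t$ is given by: $Au=f$ if $u\in\dom t$ and $t(u,v)=\langle f,v\rangle$ for all $v\in\dom t$. Constants $C$ may change from line to line, but depend neither on $n$ nor on the functions being estimated.

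\section{Schr\"odinger operators on $\Rd$}\label{sec.Rd}

We recall the two alternative hypotheses of \cite{BST}. Radii $R>r>0$ are fixed, as is a function $\zeta\in C_0^\infty(B_R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_r$. We put
\[
X:=\{u\in L^2(\Rd):u|_{B_R}\in W^{1,2}(B_R)\}.
\]

\subsection{The sectorial case}

\begin{ass}\label{ass.I}
The function $Q_0\in L^1_\loc(\Rd)$ and the form $w$ satisfy:
\begin{enumerate}[label=(I.\roman*),leftmargin=*]
\item\label{I.i} $\re Q_0\ge c_0$ and $|\im Q_0|\le\tan\theta\,\re Q_0$ for some $c_0>0$, $\theta\in[0,\pi/2)$;
\item\label{I.ii} $|Q_0(x)|\to\infty$ as $|x|\to\infty$;
\item\label{I.iii} $w[u]=w_1[\sqrt\zeta\,u]+w_2[\sqrt{1-\zeta}\,u]$ with sesquilinear forms $w_1$, $w_2$ such that, for some $a_w,M_w\ge0$ and $b_w\in[0,1)$,
\begin{align*}
|w_1[f]|&\le a_w\|f\|^2+b_w\|\nabla f\|^2, && f\in W_0^{1,2}(B_R),\\
|w_2[(1-\chi_{B_r})f]|&\le M_w\|f\|^2, && f\in L^2(\Rd).
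\end{align*}
\end{enumerate}
\end{ass}

In this case $T$ is the operator associated with $\|\nabla u\|^2+\int Q_0|u|^2\rd x+w[u]$ on the space of all $u\in W^{1,2}(\Rd)$ with $|Q_0|^{1/2}u\in L^2(\Rd)$. The formula in \ref{I.iii} defines $w$ on all of $X$, and we need only two of its properties.

\begin{lemma}\label{lem.w}
Let \ref{I.iii} hold and fix $b\in(b_w,1)$. Then, for $u,v\in X$,
\begin{align}
|w[u]|&\le b\|\nabla u\|_{L^2(B_R)}^2+C\|u\|^2,\label{w1}\\
|w(u,v)|&\le C\|u\|\|v\|\quad\text{if $u$ or $v$ vanishes on $B_R$.}\label{w2}
\end{align}
\end{lemma}

\begin{proof}
As $\zeta\ge0$, Taylor's formula gives $|\nabla\zeta|^2\le C\zeta$, so $\sqrt\zeta$ is Lipschitz. Hence $\sqrt\zeta\,u\in W^{1,2}_0(B_R)$ and $\|\nabla(\sqrt\zeta\,u)\|\le\|\nabla u\|_{L^2(B_R)}+C\|u\|$. The $w_2$-part of $w$ is a bounded form on $L^2(\Rd)$ because $\sqrt{1-\zeta}=0$ on $B_r$. This gives \eqref{w1}, and also \eqref{w2}, where the $w_1$-part is zero.
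\end{proof}

\subsection{The non-sectorial case}

\begin{ass}\label{ass.II}
We have $Q=Q_0-U+W$ with $Q_0\in W^{1,\infty}_\loc(\Rd)$, $U\in L^\infty_\loc(\Rd)$, $W\in L^2_\loc(\Rd)$, $\re Q_0\ge0$, $U\ge0$, $U\re Q_0=0$, and:
\begin{enumerate}[label=(II.\roman*),leftmargin=*]
\item\label{II.i} $|\nabla Q_0|^2\le a_\nabla+b_\nabla|Q_0|^2$ and $U^2\le a_U+b_U|\im Q_0|^2$ for some $a_\nabla,b_\nabla,a_U,b_U\ge0$;
\item\label{II.ii} $|Q_0(x)|\to\infty$ as $|x|\to\infty$;
\item\label{II.iii} $W$ is bounded outside $B_r$ and, for some $a_W\ge0$ and $b_W\in[0,1)$,
\[
\|Wf\|^2\le a_W\|f\|^2+b_W\|\Delta f\|^2,\qquad f\in W^{2,2}(B_R)\cap W_0^{1,2}(B_R).
\]
\end{enumerate}
\end{ass}

In this case $T$ is the closure of $-\Delta+Q$ on $C_0^\infty(\Rd)$, and we set $w(u,v):=\int Wu\bar v\rd x$. The first part of the next lemma is the familiar passage from operator bounds to form bounds, \cf~\cite[Thm.~X.18]{RS}. The second part serves only to identify operator domains.

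\begin{lemma}\label{lem.W}
Let Assumption~\ref{ass.II} hold.
\begin{enumerate}[\upshape i)]
\item The form $w$ satisfies \ref{I.iii}, and hence \eqref{w1} and \eqref{w2}.
\item If $u\in X$ and one of the distributions $\Delta u$, $(-\Delta+Q)u$ is square integrable in $B_R$, then $Wu\in L^2(\Rd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the Dirichlet Laplacian in $B_R$, whose domain is the space in \ref{II.iii}. We may assume $b_W>0$. With $b_w:=\sqrt{b_W}<1$ and large $\gamma>0$, \ref{II.iii} gives $\|W(L+\gamma)^{-1}\|\le b_w$.

i) Put $W_k:=\min\{|W|,k\}$. The selfadjoint operator $(L+\gamma)^{-1/2}W_k(L+\gamma)^{-1/2}$ has the same spectral radius as $W_k(L+\gamma)^{-1}$, so its norm is at most $b_w$. Letting $k\to\infty$, we get
\begin{equation}\label{Wform}
\int|W||f|^2\rd x\le b_w\big(\|\nabla f\|^2+\gamma\|f\|^2\big),\qquad f\in W_0^{1,2}(B_R).
\end{equation}
Thus \ref{I.iii} holds with the forms $w_1$, $w_2$ generated by $W$ and $(1-\chi_{B_r})W$.

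ii) Since $(1-\zeta)W$ is bounded, it suffices to show that $h:=\zeta u\in W_0^{1,2}(B_R)$ lies in $\dom L$. By the product rule, $\Delta h$ or $g:=(-\Delta+W+\gamma)h$ belongs to $L^2(B_R)$. In the first case we are done. In the second, a Neumann series gives $\tilde h\in\dom L$ with $(L+W+\gamma)\tilde h=g$. Testing the equation for $h-\tilde h$ against $h-\tilde h$ and using \eqref{Wform}, we find $h=\tilde h$.
\end{proof}

\section{Truncated operators in $\Omega_n$}\label{sec.Tn}

\begin{ass}\label{ass.III}
The sets $\Omega_n$, $n\in\N$, are bounded domains. The boundary $\partial\Omega_n$ is the disjoint union of a closed part $\partial\Omega_n^{\rm D}$ and a part $\partial\Omega_n^{\rm R}$, and:
\begin{enumerate}[label=(III.\roman*),leftmargin=*]
\item\label{III.i} $\overline{B_{r_n+1}}\subset\Omega_n$, where $R<r_1<r_2<\dots$ and $r_n\to\infty$;
\item\label{III.ii} $\Omega_n$ is Lipschitz if $\partial\Omega_n^{\rm R}\ne\emptyset$ and $d\ge2$;
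\item\label{III.iii} the Robin coefficients $a_n\in L^\infty(\partial\Omega_n^{\rm R})$ satisfy, with $M_{\rm Tr}$ independent of $n$,
\[
\int_{\partial\Omega_n^{\rm R}}|a_n||u|^2\rd\sigma\le M_{\rm Tr}\big(\delta\|\nabla u\|^2+\delta^{-1}\|u\|^2\big),\qquad u\in W^{1,2}(\Omega_n),\ \delta\in(0,1).
\]
\end{enumerate}
\end{ass}

Condition \ref{III.iii} follows from the case $p=2$ of the trace condition in \cite{BST}, which is imposed there for all $p\ge1$.

Let $\DD_n$ consist of those restrictions of $C_0^\infty(\Rd)$-functions to $\Omega_n$ whose support avoids $\partial\Omega_n^{\rm D}$, and let $H_n$ be the closure of $\DD_n$ in $W^{1,2}(\Omega_n)$. The Dirichlet/Robin Laplacian $S_n$ is associated with
\[
s_n(u,v):=\langle\nabla u,\nabla v\rangle+\int_{\partial\Omega_n^{\rm R}}a_nu\bar v\rd\sigma,\qquad u,v\in H_n.
\]
To include the limit problem we put $\Omega_\infty:=\Rd$, $H_\infty:=W^{1,2}(\Rd)$, $T_\infty:=T$, and omit the boundary term in $s_\infty$. In Case~I we put $U:=0$. For $n\le\infty$ we introduce the Hilbert space
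\[
\V_n:=\{u\in H_n:|Q_0|^{1/2}u\in L^2(\Omega_n)\},\qquad
\|u\|_{\V_n}^2:=\|\nabla u\|^2+\int(1+|Q_0|)|u|^2\rd x,
\]
which contains $C_0^\infty(\Omega_n)$, and the form
\[
t_n(u,v):=s_n(u,v)+\int(Q_0-U)u\bar v\rd x+w(u,v),\qquad u,v\in\V_n.
\]
It is bounded on $\V_n$ by \ref{III.iii}, \eqref{w1} and $U\le C(1+|Q_0|)$. As in \cite{BST}, the truncation $T_n$, $n\in\N$, is the operator associated with $t_n$ in Case~I, and the sum $S_n+Q$ on $\dom S_n$ in Case~II.

Multiplication by $\varphi\in W^{1,\infty}(\Rd)$ is bounded on $\V_n$, uniformly in $n$. Indeed, it preserves $H_n$, since for $u\in\DD_n$ the products of $u$ with mollifications of $\varphi$ lie in $\DD_n$ and converge to $\varphi u$ in $W^{1,2}(\Omega_n)$. We use the Lipschitz cut-offs
\[
\xi_n(x):=\min\big\{1,\max\{0,\,r_n+1-|x|\}\big\},\qquad n\in\N,
\]
which equal $1$ on $B_{r_n}$, have compact support in $\Omega_n$, and satisfy $|\nabla\xi_n|\le1$.

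\begin{prop}\label{prop.stab}
Let Assumption~\ref{ass.III} and one of Assumptions~\ref{ass.I}, \ref{ass.II} hold. There is $c>0$ such that, for all $n\le\infty$ and with $\tau_n:=t_n+c\langle\cdot,\cdot\rangle$,
\begin{equation}\label{stab}
\|u\|_{\V_n}\le C\sup_{0\ne v\in\V_n}\frac{|\tau_n(u,v)|}{\|v\|_{\V_n}},\qquad u\in\V_n.
\end{equation}
Moreover, $T_n$ is the operator associated with $t_n$, and $-c\in\rho(T_n)$.
\end{prop}

The proposition rests on the following estimate.

\begin{lemma}\label{lem.coer}
There are $\alpha,c>0$ and $m\in W^{1,\infty}(\Rd)$ with $\re m\ge1$ such that
\begin{equation}\label{coer}
\re\tau_n(u,mu)\ge\alpha\|u\|_{\V_n}^2,\qquad u\in\V_n,\ n\le\infty.
\end{equation}
\end{lemma}

\begin{proof}
We first choose $m$ so that, for some $\kappa>0$,
\begin{equation}\label{m}
m=1\ \text{ on }B_R,\qquad\re m\ge1,\qquad\re\big(\bar m(Q_0-U)\big)\ge\kappa|Q_0|-C.
\end{equation}
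In Case~I take $m:=1$ and $\kappa:=\cos\theta$. In Case~II fix $k$ with $|Q_0|\ge1$ outside $B_{r_k}$ and take
\[
m:=1+\big(1+\sqrt{b_U}\big)(1-\xi_k)\frac{Q_0}{|Q_0|}.
\]
Then $m\in W^{1,\infty}(\Rd)$ by \ref{II.i}, and $\re m\ge1$ because $\re Q_0\ge0$. Outside $B_{r_k+1}$, the relation $U\re Q_0=0$ and \ref{II.i} give
\[
\re\big(\bar m(Q_0-U)\big)=\re Q_0-U+\big(1+\sqrt{b_U}\big)|Q_0|\ge|Q_0|-\sqrt{a_U}.
\]
Inside this ball $m$, $Q_0$ and $U$ are bounded, so \eqref{m} holds with $\kappa=1$.

In both cases,
\begin{align*}
t_n(u,mu)={}&\int\bar m|\nabla u|^2\rd x+\int\bar m(Q_0-U)|u|^2\rd x+w[u]\\
&+\int\bar u\,\nabla u\cdot\nabla\bar m\rd x+\int_{\partial\Omega_n^{\rm R}}a_n\bar m|u|^2\rd\sigma+w(u,(m-1)u).
\end{align*}
By \eqref{m} and \eqref{w1}, the first line has real part at least
\[
(1-b)\|\nabla u\|^2+\kappa\int|Q_0||u|^2\rd x-C\|u\|^2.
\]
By Young's inequality, \ref{III.iii} with small $\delta$, and \eqref{w2}, the second line has modulus at most $\frac{1-b}2\|\nabla u\|^2+C\|u\|^2$. Since $\re\langle u,mu\rangle\ge\|u\|^2$, we obtain \eqref{coer} for large $c$.
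\end{proof}

\begin{proof}[Proof of Proposition~\upshape\ref{prop.stab}]
Taking $v=mu$ gives \eqref{stab}. Let $A_n$ be associated with $t_n$. By the Lax-Milgram lemma, for each $f\in L^2(\Omega_n)$ there is exactly one $u\in\V_n$ with $\tau_n(u,mv)=\langle f,mv\rangle$ for all $v\in\V_n$. Since $1/m\in W^{1,\infty}(\Rd)$, the functions $mv$ fill $\V_n$. Hence $A_n+c$ is bijective, and its inverse is bounded by \eqref{stab}. In particular, $A_n$ is closed.

It remains to check that $A_n=T_n$. In Case~I this is the definition; there \eqref{coer} shows that $t_n$ is closed and sectorial. So let Assumption~\ref{ass.II} hold.

Let $n<\infty$, so that $\V_n=H_n$. If $u$ lies in $\dom S_n$ or in $\dom A_n$, then $Qu\in L^2(\Omega_n)$ by Lemma~\ref{lem.W}~ii), and $t_n(u,v)=s_n(u,v)+\langle Qu,v\rangle$ for all $v\in H_n$. Thus the two domains agree and $A_n=S_n+Q$.

Let $n=\infty$. The closed operator $A_\infty$ extends $-\Delta+Q$ on $C_0^\infty(\Rd)$, so the closure $T$ exists and $T\subset A_\infty$. Conversely, let $u\in\dom A_\infty$ and $\varphi_k:=\zeta(\cdot/k)$. By Lemma~\ref{lem.W}~ii), $\Delta u\in L^2_\loc(\Rd)$, so $\varphi_ku$ is a compactly supported element of $W^{2,2}(\Rd)$. Its mollifications converge to it in $W^{2,2}(\Rd)$ and hence, by \ref{II.iii}, in graph norm. Therefore $\varphi_ku\in\dom T$. As $k\to\infty$, we have $\varphi_ku\to u$ and
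\begin{equation}\label{core}
A_\infty(\varphi_ku)=\varphi_kA_\infty u-2\nabla\varphi_k\cdot\nabla u-u\Delta\varphi_k\to A_\infty u
\end{equation}
in $L^2(\Rd)$, so $u\in\dom T$.
\end{proof}

\section{Convergence of the resolvents}\label{sec.conv}

We measure the growth of the potential by
\[
\eps_n:=\Big(1+\essinf_{|x|\ge r_n}|Q_0(x)|\Big)^{-1/2}.
\]
Then $\eps_n\to0$, and the definition of the norm in $\V_k$ gives
\begin{equation}\label{tail}
\|v\|_{L^2(\Rd\setminus B_{r_n})}\le\eps_n\|v\|_{\V_k},\qquad v\in\V_k,\ k\le\infty.
\end{equation}

\begin{theorem}\label{thm.main}
Let Assumption~\ref{ass.III} and one of Assumptions~\ref{ass.I}, \ref{ass.II} hold. For every compact set $\Lambda\subset\rho(T)$ there are $n_\Lambda\in\N$ and $C_\Lambda>0$ such that, for all $n\ge n_\Lambda$, we have $\Lambda\subset\rho(T_n)$ and
\[
\big\|(T_n-\lm)^{-1}\chi_{\Omega_n}-(T-\lm)^{-1}\big\|\le C_\Lambda\,\eps_n,\qquad\lm\in\Lambda.
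\]
\end{theorem}

\begin{rem}
This contains \cite[Thm.~4.1]{BST}, where no rate is given and $b_U<1$ is required in Case~II. For instance, $Q(x)=\I x^3-a|x|^3$ on $\R$ has $b_U=a^2$, and Theorem~\ref{thm.main} applies for every $a\ge0$, with $\eps_n\le r_n^{-3/2}$.
\end{rem}

\begin{rem}
In \cite[Rem.~2.1]{BST}, condition \ref{I.i} is relaxed to $|\arg(\e^{-\I\beta}(Q_0-\mu))|\le\theta$ with $\mu\in\C$ and $|\beta|<\pi/2$, provided that $b_w<\cos\beta$. This variant is covered too. In Lemma~\ref{lem.coer} take the constant $m:=\e^{\I\beta}/\cos\beta$, for which the two inequalities in \eqref{m} hold. Estimate $|w(u,mu)|=|w[u]|/\cos\beta$ by \eqref{w1} with $b<\cos\beta$. This gives \eqref{coer}, and nothing else changes.
\end{rem}

We first treat the point $\lm=-c$ and write $G_n:=(T_n+c)^{-1}\chi_{\Omega_n}$, $n\le\infty$.

\begin{lemma}\label{lem.G}
We have $\|G_n-G_\infty\|\le C\eps_n$ for all $n\in\N$.
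\end{lemma}

\begin{proof}
Let $f\in L^2(\Rd)$ and $u:=G_\infty f$, so that $\|u\|_{\V_\infty}\le C\|f\|$ by \eqref{stab}. Let $v\in\V_n$ and $\xi:=\xi_n$. Then $\xi u\in\V_n$ and $\xi v\in\V_\infty$, and both vanish near $\partial\Omega_n$. Using $\tau_n(G_nf,v)=\langle f,v\rangle$ and $\tau_\infty(u,\xi v)=\langle f,\xi v\rangle$, we get
\begin{equation}\label{identity}
\begin{aligned}
\tau_n(G_nf-\xi u,v)&=\langle f,(1-\xi)v\rangle+\tau_\infty(u,\xi v)-\tau_n(\xi u,v)\\
&=\langle f,(1-\xi)v\rangle+\int\nabla\xi\cdot(\bar v\,\nabla u-u\,\nabla\bar v)\rd x\\
&\qquad+w((1-\xi)u,v)-w(u,(1-\xi)v).
\end{aligned}
\end{equation}
Both $1-\xi$ and $\nabla\xi$ vanish on $B_{r_n}\supset B_R$. So each term on the right contains $u$ or $v$, undifferentiated and restricted to $\Rd\setminus B_{r_n}$. By \eqref{w2} and \eqref{tail}, each is bounded by $C\eps_n\|f\|\|v\|_{\V_n}$. Now \eqref{stab} gives $\|G_nf-\xi u\|\le C\eps_n\|f\|$, and \eqref{tail} gives $\|u-\xi u\|\le C\eps_n\|f\|$.
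\end{proof}

\begin{proof}[Proof of Theorem~\upshape\ref{thm.main}]
Put $z:=\lm+c$. For $n\le\infty$ we have $G_n=(T_n+c)^{-1}\oplus0$ and $(T_n-\lm)(T_n+c)^{-1}=I-z(T_n+c)^{-1}$. Hence $\lm\in\rho(T_n)$ if and only if $I-zG_n$ is boundedly invertible, and then
\[
(T_n-\lm)^{-1}\chi_{\Omega_n}=G_n(I-zG_n)^{-1}.
\]
By continuity, $(I-zG_\infty)^{-1}$ is uniformly bounded for $\lm\in\Lambda$. By Lemma~\ref{lem.G} and a Neumann series, $(I-zG_n)^{-1}$ exists and is uniformly bounded for $\lm\in\Lambda$ and all large $n$. The claim follows from Lemma~\ref{lem.G} and
\[
G_n(I-zG_n)^{-1}-G_\infty(I-zG_\infty)^{-1}=(I-zG_n)^{-1}(G_n-G_\infty)(I-zG_\infty)^{-1}.\qedhere
\]
\end{proof}

\section{Convergence of spectra}\label{sec.spec}

Spectral exactness, \cf~\cite[Thm.~5.1]{BST}, follows in the usual way.

\begin{theorem}\label{thm.spec}
Under the assumptions of Theorem~{\upshape\ref{thm.main}}, $T$ has compact resolvent and the following hold.
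\begin{enumerate}[\upshape i)]
\item Let $\lm$ be an eigenvalue of $T$ of algebraic multiplicity $\nu$, and let $D$ be an open disc about $\lm$ with $\overline D\cap\sigma(T)=\{\lm\}$. For large $n$, the set $\sigma(T_n)\cap D$ consists of eigenvalues of total algebraic multiplicity $\nu$. They tend to $\lm$, and the Riesz projections converge in norm.
\item Every accumulation point of a sequence $\lm_n\in\sigma(T_n)$ is an eigenvalue of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\xi_nG_\infty$ is compact by \eqref{stab} and Rellich's theorem, and $\|G_\infty-\xi_nG_\infty\|\le C\eps_n$ by \eqref{tail}. Hence $G_\infty$ is compact.

i) Apply Theorem~\ref{thm.main} with $\Lambda=\partial D$ and integrate over $\partial D$. The Riesz projections $E_n$ of $T_n$ and $E$ of $T$ satisfy $\|E_n\chi_{\Omega_n}-E\|\to0$. Projections at distance less than $1$ have equal rank, so $E_n$ has rank $\nu$ for large $n$. Since $D$ can be taken arbitrarily small, the eigenvalues tend to $\lm$.

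ii) By Theorem~\ref{thm.main}, a small closed disc about a point of $\rho(T)$ lies in $\rho(T_n)$ for all large $n$.
\end{proof}

\section{Remarks on exterior domains}\label{sec.ext}

We finally consider the setting of \cite[Sec.~6]{BST}. Let $\Omega$ be a domain whose complement is a compact subset of $B_r$, with $\partial\Omega$ split into a closed Dirichlet part and a Robin part. The Robin part may be non-empty only in Case~I; then $\Omega$ is Lipschitz and the Robin coefficient is bounded. All operators carry this same condition on $\partial\Omega$, and $\DD_n$, $H_n$, $s_n$, $\V_n$, $t_n$ are defined accordingly for $n\le\infty$, with $\Omega_\infty:=\Omega$.

Assumptions~\ref{ass.I}--\ref{ass.III} are read with $\Omega$ in place of $\Rd$ and with all balls intersected with $\Omega$; cut-offs remain functions on $\Rd$. The local conditions on $Q_0$, $U$, $W$ hold up to $\partial\Omega$, and \ref{III.ii}, \ref{III.iii} refer to the outer boundary $\partial\Omega_n\setminus\partial\Omega$. In the bound on $w_1$, the function $f$ ranges over the $W^{1,2}$-closure of the elements of $\DD_\infty$ supported in $B_R$. In \ref{II.iii} it ranges over the domain of the Dirichlet Laplacian $L$ in $B_R\cap\Omega$.

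The operators $T_n$, $n\in\N$, are defined as before. In Case~I, $T$ is associated with the restriction of $t_\infty$ to the closure of $\DD_\infty$ in $\V_\infty$. In Case~II, $T$ is the closure of $-\Delta+Q$ on
\[
\mathcal C:=\{u\in W_0^{1,2}(\Omega):(-\Delta+Q_0)u\in L^2(\Omega),\ (1-\psi)u\in C_0^\infty(\Omega)\},
\]
where $\psi\in C_0^\infty(\Rd)$ equals $1$ on a large ball containing $B_R$.

\begin{theorem}
Theorems~{\upshape\ref{thm.main}} and~{\upshape\ref{thm.spec}} hold in this setting.
\end{theorem}

\begin{proof}
Let $X$ consist of those $u\in L^2(\Omega)$ that agree on $B_R\cap\Omega$ with an element of $H_\infty$. The proofs of Lemmas~\ref{lem.w} and~\ref{lem.W} then apply as they stand. The Robin term on $\partial\Omega$ obeys a bound as in \ref{III.iii}, by the trace inequality in the fixed Lipschitz set $B_R\cap\Omega$, \cf~\cite[Thm.~1.5.1.10]{G}. It cancels in \eqref{identity} because $\xi_n=1$ on $\partial\Omega$. Multiplication by $\xi_n$ maps $\V_\infty$ to $\V_n$ and $\V_n$ to $\V_\infty$, as one sees on $\DD_\infty$ and $\DD_n$ after mollifying $\xi_n$. Rellich's theorem applies to $\xi_nG_\infty$ since $\Omega$ is Lipschitz or the condition on $\partial\Omega$ is Dirichlet. Hence the only step to be redone is the equality $T=A_\infty$.

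In Case~I we show that $\DD_\infty$ is dense in $\V_\infty$ by the standard truncation argument, \cf~\cite[Thm.~8.2.1]{D95}. Let $u\in\V_\infty$ be real and put $F_k(s):=k\sin(s/k)$. By dominated convergence, $\varphi_kF_k(u)\to u$ in $\V_\infty$. Choose real $u_j\in\DD_\infty$ with $u_j\to u$ in $W^{1,2}(\Omega)$ and almost everywhere. For fixed $k$, the functions $\varphi_kF_k(u_j)\in\DD_\infty$ are bounded by $k$ and supported in a fixed ball. So they converge to $\varphi_kF_k(u)$ in $\V_\infty$, again by dominated convergence.

In Case~II, each $u\in\mathcal C$ has bounded support and $\Delta u\in L^2(\Omega)$. Thus $Qu\in L^2(\Omega)$ by Lemma~\ref{lem.W}~ii), and $T\subset A_\infty$. If $u\in\dom A_\infty$, the same lemma shows that $\Delta u$ is square integrable on bounded subsets of $\Omega$. Hence $\zeta u\in\mathcal C$, while $(\varphi_k-\zeta)u$ lies in $W^{2,2}(\Omega)$ and has compact support in $\Omega$. Mollifying the latter as before, we get $\varphi_ku\in\dom T$, and \eqref{core} gives $u\in\dom T$.
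\end{proof}

\end{document}
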